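\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bx}{\mathbb X}
\newcommand{\bd}{\mathbb D}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cf}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Weak type estimates for non-commuting kernels]{Weak Type $(1,1)$ Estimates for Calder\'on--Zygmund Operators with Non-commuting Kernels on Spaces of Homogeneous Type}
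\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cm$ be a semifinite von Neumann algebra, $\bx$ a space of homogeneous type of infinite measure, and $\cn=L_\infty(\bx)\overline\otimes\cm$. A Calder\'on--Zygmund operator whose $\cm$-valued kernel multiplies from one side need not be bounded on $L_p(\cn)$ for $p\ne2$. We prove the endpoint estimate that remains true. Every $f\in L_1(\cn)$ splits as $f_c+f_r$ in such a way that all left operators send $f_c$, and all right operators send $f_r$, into $L_{1,\infty}(\cn)$. The splitting does not depend on the operators, and the kernels need only be log-Dini continuous. This settles a problem left open by Hong, L\'opez-S\'anchez, Martell and Parcet on Euclidean space. We also show that on the dyadic half-line the log-Dini condition is necessary for such a splitting. In particular, it cannot be replaced by Dini's or H\"ormander's condition.
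\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Coifman and Weiss \cite{CW} proved that, on any space of homogeneous type, an $L_2$-bounded singular integral satisfying H\"ormander's condition is of weak type $(1,1)$. For functions with values in a von Neumann algebra $\cm$, the corresponding theory began with Mei's Hardy and BMO spaces \cite{Mei} and Parcet's weak type $(1,1)$ theorem \cite{Pa}. For \emph{scalar} kernels on $\mathbb R^d$, Parcet's regularity assumption has since been reduced to an $L_2$ form of H\"ormander's condition \cite{CCP,HLX}, and to H\"ormander's condition itself for convolution kernels \cite{HWWX}.

Matrix paraproducts and square functions lead instead to kernels with values in $\cm$, which do not commute with the function. There are then two kinds of operators, left and right:
\[
Tf(x)=\int_\bx K(x,y)f(y)\,d\mu(y),\qquad Rf(x)=\int_\bx f(y)K(x,y)\,d\mu(y).
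\]
Fan, Hong and Wang \cite{FHW} developed operator-valued Hardy and BMO spaces on spaces of homogeneous type, with these operators as the application. They showed that $T$ maps $L_\infty$ to column BMO. Their last theorem also asserts that $T$ is bounded on $L_p$ for $1<p<\infty$. That assertion cannot hold in this generality; see \cite[Section 6.1]{Pa} and Example \ref{ex} below. The weak type $(1,1)$ inequality fails as well.

The right substitute was proposed by Hong, L\'opez-S\'anchez, Martell and Parcet \cite{HLMP}. On $\mathbb R^d$ they proved
\begin{equation}\label{hlmp}
\inf_{f=f_c+f_r}\big(\|Tf_c\|_{1,\infty}+\|Rf_r\|_{1,\infty}\big)\lesssim\|f\|_1
\end{equation}
for perfect dyadic operators and cancellative Haar shifts, using one decomposition of $f$ for all these operators. For general Calder\'on--Zygmund kernels they obtained estimates on $H_1$, and \eqref{hlmp} was left open. Cano-M\'armol and Ricard \cite{CR} later studied the $H_1$ estimates further. The case of square functions with Hilbert space valued kernels is due to Mei and Parcet \cite{MP}. To our knowledge, \eqref{hlmp} has remained open even for smooth kernels on the real line.

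In this paper we prove \eqref{hlmp} on every space of homogeneous type of infinite measure, and we determine how much regularity it requires.

\subsection{Organization and main results}

Section \ref{s2} contains the definitions. In Section \ref{s3} we expand an integrable function in column and row atoms. In Section \ref{s4} we deduce the weak type estimate. Section \ref{s5} proves that the regularity condition is necessary. Section \ref{s6} applies the result to the Lusin area functions of \cite{FHW}.

Let $\cf$ be the space of all $f\in L_1(\cn)\cap L_\infty(\cn)$ that vanish outside some ball. It is dense in $L_1(\cn)$. For $j\ge0$ put
\[
\gamma_j(K):=\sup_{r>0}\ \sup_{d(y,z)<r}\ \int_{d(x,z)\ge2^{j+1}A_dr}\|K(x,y)-K(x,z)\|_\cm\,d\mu(x),
\]
where $A_d$ is the constant in the quasi-triangle inequality. H\"ormander's condition says that $\gamma_0(K)<\infty$.

\begin{theorem}\label{A}
Every $f\in\cf$ can be written as $f=f_c+f_r$, with $f_c,f_r\in L_2(\cn)$, so that
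\begin{align*}
\|Tf_c\|_{1,\infty}&\le C\Big(\|T\|_{L_2\to L_2}+\sum_{j\ge0}\gamma_j(K)\Big)\|f\|_1,\\
\|Rf_r\|_{1,\infty}&\le C\Big(\|R\|_{L_2\to L_2}+\sum_{j\ge0}\gamma_j(K')\Big)\|f\|_1
\end{align*}
for every left operator $T$ with kernel $K$ and every right operator $R$ with kernel $K'$. The constant $C$ depends only on $\bx$.
\end{theorem}

The passage to all $f\in L_1(\cn)$ is given in Remark \ref{allL1}. The series $\sum_j\gamma_j(K)$ converges when $K$ has a modulus of continuity $\omega$ satisfying the \emph{log-Dini condition}
\begin{equation}\label{logdini}
\int_0^1\omega(t)\log\frac et\,\frac{dt}t<\infty .
\end{equation}
This includes all H\"older continuous kernels. Our second result shows that \eqref{logdini} is the exact condition. Let $\bd$ be the half-line $[0,\infty)$ with Lebesgue measure and the dyadic distance, and let $\|T\|_\omega$ be the Calder\'on--Zygmund norm defined in Section \ref{s23}.

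\begin{theorem}\label{B}
Let $\bx=\bd$, $\cm=B(\ell_2)$, and let $\omega:(0,1]\to[0,\infty)$ be nondecreasing. The following are equivalent.
\begin{enumerate}
\item[(i)] $\omega$ satisfies \eqref{logdini}.
\item[(ii)] There is a constant $A_0$ such that every $f\in\cf$ has a decomposition $f=f_c+f_r$ in $L_2(\cn)$ with
\[
\|Tf_c\|_{1,\infty}\le A_0\|T\|_\omega\|f\|_1,\qquad \|Rf_r\|_{1,\infty}\le A_0\|R\|_\omega\|f\|_1
\]
for all left operators $T$ and all right operators $R$ with modulus $\omega$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) For $\omega(t)=(\log\frac et)^{-\beta}$, statement (ii) holds exactly when $\beta>2$. For scalar kernels on $\mathbb R^d$, the weak type inequality already holds when $\beta>1$ \cite{CCP,HLX}. Since Dini's condition implies H\"ormander's, the sum in Theorem \ref{A} cannot be replaced by $\gamma_0(K)$.

(2) Theorem \ref{B} concerns decompositions that do not depend on the operator, as in Theorem \ref{A} and in the proof of \eqref{hlmp} in \cite{HLMP}. We do not decide whether less regularity suffices when the decomposition may depend on the operator. We prove necessity only on $\bd$.

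(3) The decomposition in \cite{HLMP} uses triangular truncations. We use instead the differences of the good parts of $f$ at consecutive heights, which give atoms whose $L_1$ norms are summable at each height. The use of Cuculescu's projections at all dyadic heights goes back to Randrianantoanina \cite{Ra}. The good part is a variant of those in \cite{PR,CCP}, and related atomic decompositions of martingales appear in \cite{RWZ}. The summation over heights in Section \ref{s4} follows the treatment of weak $H^1$ by R.~Fefferman and Soria \cite{FS}.
\end{remark}

\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the functions, the operators and $\cm$. The indicator of a set $E$ is $\chi_E$, and $|g|=(g^*g)^{1/2}$. The norm of $L_p(\cn)$ is $\|\cdot\|_p$. The usual trace of matrices is $\tr$, and $e_{ij}$ are the matrix units.

\section{Preliminaries}\label{s2}

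\subsection{Spaces of homogeneous type}
Throughout, $d$ is a quasi-metric on $\bx$, so that $d(x,y)\le A_d[d(x,z)+d(z,y)]$. The measure $\mu$ is a doubling Borel measure, finite and positive on balls. As in \cite{FHW}, we assume $\mu(\bx)=\infty$. Fix a positive integer $n$ such that
\[
\mu(B(x,\lambda r))\lesssim\lambda^n\mu(B(x,r)),\qquad\lambda\ge1,
\]
and put $V(x,y):=\mu(B(x,d(x,y)))$. Then $V(x,y)$ and $V(y,x)$ are comparable.

\begin{lemma}[\cite{Ch}, {\cite[Theorem 2.2]{HK}}]
There are constants $\delta\in(0,1)$ and $c_0,C_0>0$, and countable Borel partitions $\cq_k$ of $\bx$, $k\in\mathbb Z$, with the following properties. The partition $\cq_{k+1}$ refines $\cq_k$, and each $Q\in\cq_k$ has a point $z_Q$ with
\[
B(z_Q,c_0\delta^k)\subset Q\subset B(z_Q,r_Q),\qquad r_Q:=C_0\delta^k .
\]
\end{lemma}

Let $\cq$ be the disjoint union of the families $\cq_k$.

\subsection{Non-commutative $L_p$ spaces}
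Let $\tau$ be a normal semifinite faithful trace on $\cm$, and let $\Tr=\int\otimes\,\tau$ be the trace on $\cn$. We write $\Tr(|g|>\lambda)$ for the trace of the spectral projection $\chi_{(\lambda,\infty)}(|g|)$, and
\[
\|g\|_{1,\infty}:=\sup_{\lambda>0}\lambda\Tr(|g|>\lambda).
\]
We use the following standard facts \cite{FK}. The distribution function is unchanged by taking adjoints, and does not increase under multiplication by contractions. It satisfies
\begin{equation}\label{subadd}
\Tr(|g_1+g_2|>\lambda_1+\lambda_2)\le\Tr(|g_1|>\lambda_1)+\Tr(|g_2|>\lambda_2).
\end{equation}
If $p$ is a projection and $g=gp$ or $g=pg$, then
\begin{equation}\label{supp}
\Tr(|g|>0)\le\Tr p,\qquad\|g\|_1\le(\Tr p)^{1/2}\|g\|_2 .
\end{equation}
Finally, $\Tr(\bigvee_ip_i)\le\sum_i\Tr p_i$ for projections $p_i$.

Let $\cn_k\subset\cn$ consist of the functions that are constant on the cubes of $\cq_k$. Let $\E_k$ be the conditional expectation onto $\cn_k$, and $\Delta_k:=\E_k-\E_{k-1}$. By doubling, there is $C_1\ge1$ with
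\begin{equation}\label{reg}
\E_kg\le C_1\E_{k-1}g\qquad\text{for }g\ge0 .
\end{equation}
A cube of $\cq_k$ meeting a fixed ball $B(x_0,r_0)$, with $\delta^k\ge r_0$, has measure $\gtrsim\mu(B(x_0,\delta^k))$. Hence $\|\E_kf\|_\infty\to0$ as $k\to-\infty$ for $f\in\cf$. By density and martingale convergence, $g=\sum_{k\in\mathbb Z}\Delta_kg$ in $L_2(\cn)$ for every $g\in L_2(\cn)$.

\subsection{Operators with non-commuting kernels}\label{s23}

\begin{definition}
A \emph{left operator} is a bounded linear map $T$ on $L_2(\cn)$ with two properties.
\begin{enumerate}
\item[(i)] $T(gm)=T(g)m$ for all $g\in L_2(\cn)$ and $m\in\cm$.
\item[(ii)] There is a measurable $\cm$-valued kernel $K$, defined off the diagonal, such that for every $g\in L_2(\cn)$ vanishing outside a ball,
\[
Tg(x)=\int_\bx K(x,y)g(y)\,d\mu(y)
\]
for almost every $x$ at positive distance from $\{g\neq0\}$.
\end{enumerate}
We call $R$ a \emph{right operator} with kernel $K$ if $g\mapsto R(g^*)^*$ is a left operator with kernel $K(x,y)^*$.
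\end{definition}

Let $\omega:(0,1]\to[0,\infty)$ be nondecreasing. The operator has \emph{modulus} $\omega$ if there is $C_K$ such that $\|K(x,y)\|_\cm\le C_K/V(x,y)$ and
\[
\|K(x,y)-K(x,y')\|_\cm+\|K(y,x)-K(y',x)\|_\cm\le\frac{C_K}{V(x,y)}\,\omega\Big(\frac{d(y,y')}{d(x,y)}\Big)
\]
whenever $0<d(y,y')\le d(x,y)/(2A_d)$. We set $\|T\|_\omega:=\|T\|_{L_2\to L_2}+C_K$, with the best $C_K$.

The integral of $V(x,z)^{-1}$ over an annulus $\{x:\rho\le d(x,z)<2\rho\}$ is bounded by a constant. Therefore $\gamma_j(K)\lesssim C_K\sum_{i\ge j}\omega(2^{-i})$, and
\begin{equation}\label{gammaomega}
\sum_{j\ge0}\gamma_j(K)\lesssim C_K\sum_{i\ge0}(i+1)\omega(2^{-i}).
\end{equation}
The last series converges if and only if \eqref{logdini} holds.

On $\bd=[0,\infty)$, the distance $d(x,y)$ between distinct points is the length of the smallest dyadic interval containing both. Here $A_d=1$ and $V(x,y)=d(x,y)/2$. Moreover,
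\begin{equation}\label{ultra}
d(y,y')\le d(x,y)/2\quad\Longrightarrow\quad d(x,y')=d(x,y).
\end{equation}
We take for $\cq_k$ the dyadic intervals of length $2^{-k}$, so that $\E_k$ has kernel $2^k\chi_{\{d(x,y)\le2^{-k}\}}$. For $k\ge1$, let $r_k$ be the Rademacher function, equal to $1$ and $-1$ alternately on these intervals.

\begin{example}\label{ex}
Let $\cm=B(\ell_2)$. Let $v_0,\dots,v_L$ be partial isometries with a common initial projection and mutually orthogonal ranges. Put
\begin{equation}\label{U}
U:=v_0\E_0+\sum_{k=1}^Lv_k\Delta_k .
\end{equation}
This is a left operator on $\bd$ and a contraction on $L_2(\cn)$. Its kernel depends only on $d(x,y)$ and has norm $\lesssim1/d(x,y)$. By \eqref{ultra}, $\|U\|_\omega$ is bounded by an absolute constant, for every $\omega$.

Now take $v_k=e_{k+1,1}$ and $f=\chi_{[0,1)}\sum_{k=1}^Lr_ke_{1k}$. Then $\|f\|_p=L^{1/2}$, whereas $\|Uf\|_p=L^{1/p}$ and $\|Uf\|_{1,\infty}=L$. So there is no uniform $L_p$ bound for $p<2$, and no weak type $(1,1)$ bound. Taking adjoints rules out $p>2$.
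\end{example}

\section{Column and row atomic decomposition of $L_1$}\label{s3}

\begin{definition}
Let $t,A>0$. A function $u\in L_2(\cn)$ is a \emph{column block of height $t$ and mass $A$} if it is the sum of an orthogonal series $u=\sum_{Q\in\cq}a_Q$ in $L_2(\cn)$ such that
\begin{enumerate}
\item[(i)] $a_Q$ vanishes off $Q$, $\int a_Q\,d\mu=0$, and $a_Q=a_Q\pi_Q$ for a projection $\pi_Q\in\cm$;
\item[(ii)] $\|u\|_2^2\le At$ and $\sum_Q\mu(Q)\tau(\pi_Q)\le A/t$.
\end{enumerate}
\end{definition}

By \eqref{supp} and the Cauchy--Schwarz inequality, such a block satisfies
\begin{equation}\label{L1sum}
\sum_Q\|a_Q\|_1\le A .
\end{equation}

\begin{theorem}\label{atomic}
Let $f\in\cf$ be positive. Then $f=\sum_{m\in\mathbb Z}(u_m+v_m)$, where $u_m$ and $v_m^*$ are column blocks of height $2^m$ and mass $6C_1\|f\|_1$. They vanish for all large $m$, and the series converges absolutely in $L_2(\cn)$.
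\end{theorem}

We first recall Cuculescu's construction \cite{Cu}. Write $f_k=\E_kf$ and fix $\lambda>0$. Since $f_k\le\lambda$ for all sufficiently negative $k$, we may put $q_k=1$ for those $k$ and continue by
\[
p_k:=\chi_{(\lambda,\infty)}(q_{k-1}f_kq_{k-1}),\qquad q_k:=q_{k-1}-p_k .
\]
The projections $q_k=q_k^\lambda\in\cn_k$ decrease, and
\begin{equation}\label{cuc}
q_{k-1}f_kq_{k-1}=q_kf_kq_k+p_kf_kp_k,\qquad q_kf_kq_k\le\lambda,\qquad p_kf_kp_k\ge\lambda p_k .
\end{equation}
Consequently
\begin{equation}\label{cuctrace}
\lambda\Tr(1-q_k)\le\sum_{i\le k}\Tr(p_if)\le\|f\|_1 .
\end{equation}

\begin{lemma}\label{good}
The function $g^\lambda:=\sum_kq_{k-1}(\Delta_kf)q_{k-1}$ satisfies $\|g^\lambda\|_2^2\le C_1\lambda\|f\|_1$. If $\lambda\ge\|f\|_\infty$, then $g^\lambda=f$.
\end{lemma}

\begin{proof}
The summands are martingale differences. By \eqref{cuc},
\begin{align*}
\|q_{k-1}(\Delta_kf)q_{k-1}\|_2^2&=\|q_{k-1}f_kq_{k-1}\|_2^2-\|q_{k-1}f_{k-1}q_{k-1}\|_2^2\\
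&=\|q_kf_kq_k\|_2^2-\|q_{k-1}f_{k-1}q_{k-1}\|_2^2+\|p_kf_kp_k\|_2^2 .
\end{align*}
Since $p_k\le q_{k-1}$, inequality \eqref{reg} gives $p_kf_kp_k\le C_1p_kf_{k-1}p_k\le C_1\lambda$. The sum over $k\le L$ is therefore at most
\[
\lambda\Tr(q_Lf)+C_1\lambda\sum_{k\le L}\Tr(p_kf)\le C_1\lambda\|f\|_1 .
\]
If $\lambda\ge\|f\|_\infty$, then every $q_k$ equals $1$.
\end{proof}

\begin{lemma}\label{block}
Let $\rho_k\in\cn_k$ be decreasing projections, equal to $1$ for all sufficiently negative $k$, with $\Tr(1-\rho_k)\le A/t$. Suppose that $\|u\|_2^2\le At$ and $(\Delta_ku)\rho_{k-1}=0$ for all $k$. Then $u$ is a column block of height $t$ and mass $A$.
\end{lemma}

\begin{proof}
Write $\pi_j:=\rho_{j-1}-\rho_j=\sum_{Q\in\cq_j}\chi_Q\otimes\pi_Q$. Then $\sum_Q\mu(Q)\tau(\pi_Q)\le A/t$ and
\[
u=\sum_k(\Delta_ku)(1-\rho_{k-1})=\sum_{j<k}(\Delta_ku)\pi_j .
\]
This double series is orthogonal. Indeed, terms with different $k$ are martingale differences of different orders, and terms with different $j$ have orthogonal right supports. Summing first in $k$ gives $u=\sum_j(u-\E_ju)\pi_j$. We take $a_Q:=\chi_Q(u-\E_ju)\pi_Q$ for $Q\in\cq_j$.
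\end{proof}

\begin{proof}[Proof of Theorem \ref{atomic}]
Put $h_m:=g^{2^{m+1}}-g^{2^m}$. By Lemma \ref{good},
\[
\|h_m\|_2^2\le(1+\sqrt2)^2C_12^m\|f\|_1\le6C_12^m\|f\|_1 .
\]
The same lemma shows that $h_m=0$ for large $m$ and that $f=\sum_mh_m$ in $L_2(\cn)$.

Fix $m$ and let $\rho_k:=q_k^{2^m}\wedge q_k^{2^{m+1}}$. By \eqref{cuctrace}, $\Tr(1-\rho_k)\le\frac32\,2^{-m}\|f\|_1$. The $k$-th differences of $g^{2^m}$ and $g^{2^{m+1}}$ have the same compression by $\rho_{k-1}$, namely $\rho_{k-1}(\Delta_kf)\rho_{k-1}$. Hence
\begin{equation}\label{corner}
\rho_{k-1}(\Delta_kh_m)\rho_{k-1}=0 .
\end{equation}
Define
\[
u_m:=\sum_k(\Delta_kh_m)(1-\rho_{k-1}),\qquad v_m:=\sum_k(\Delta_kh_m)\rho_{k-1}.
\]
Then $u_m+v_m=h_m$ and $\|u_m\|_2^2+\|v_m\|_2^2=\|h_m\|_2^2$. Clearly $(\Delta_ku_m)\rho_{k-1}=0$, and \eqref{corner} gives $(\Delta_kv_m^*)\rho_{k-1}=0$. Lemma \ref{block} now applies to both $u_m$ and $v_m^*$.
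\end{proof}

\section{The weak type $(1,1)$ estimate}\label{s4}

For use in Section \ref{s6} we allow the operator to take column values. Let $H$ be a Hilbert space. A \emph{column function} is an element $w\in L_2(\cn\overline\otimes B(H))$ with $w=w(1\otimes e_{11})$. The algebra $\cn$ acts on column functions by right multiplication, and $|w|$ is identified with an element of $L_2(\cn)$. For $H=\mathbb C$ these are just the elements of $L_2(\cn)$.

\begin{proposition}\label{weak}
Let $T$ be a bounded linear map from $L_2(\cn)$ to column functions, with $T(gm)=T(g)m$ for $m\in\cm$. Let $\theta\ge1$. Suppose that for all $j\ge0$,
\begin{equation}\label{tail}
\big\|\chi_{\bx\setminus B(z,2^j\theta r)}\,Ta\big\|_1\le\gamma_j\|a\|_1
\end{equation}
whenever $a\in L_1(\cn)\cap L_2(\cn)$ vanishes off $B(z,r)$ and has integral zero. Let $u=\sum_{m\le m_0}u_m$, where $u_m$ is a column block of height $2^m$ and mass $A$. Then
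\[
\|Tu\|_{1,\infty}\le C\Big(\|T\|_{L_2\to L_2}+\sum_{j\ge0}\gamma_j\Big)A,
\]
where $C$ depends only on $\bx$ and $\theta$.
\end{proposition}

\begin{proof}
We may assume that the quantity in parentheses equals $1$. Given $\lambda>0$, choose $l\in\mathbb Z$ with $2^l\le\lambda<2^{l+1}$. Write $u=u'+u''$, where $u':=\sum_{m<l}u_m$. Since $\|u'\|_2\le\sum_{m<l}(A2^m)^{1/2}\lesssim(A\lambda)^{1/2}$, Chebyshev's inequality gives
\begin{equation}\label{low}
\Tr(|Tu'|>\lambda/2)\lesssim A/\lambda .
\end{equation}

For $m\ge l$, let $a_{m,Q}$ and $\pi_{m,Q}$ be the atoms and projections of $u_m$. Set
\[
j_m:=\Big\lfloor\frac{m-l}{2n}\Big\rfloor,\qquad B_{m,Q}:=B(z_Q,2^{j_m}\theta r_Q),
\]
so that $\mu(B_{m,Q})\lesssim2^{(m-l)/2}\mu(Q)$. Define
\[
\zeta:=1-\bigvee_{m\ge l}\ \bigvee_{Q\in\cq}\chi_{B_{m,Q}}\otimes\pi_{m,Q}.
\]
Then
\begin{equation}\label{zeta}
\Tr(1-\zeta)\lesssim\sum_{m\ge l}2^{(m-l)/2}A2^{-m}\lesssim A/\lambda .
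\end{equation}

The module property gives $Ta_{m,Q}=(Ta_{m,Q})\pi_{m,Q}$. Hence $(Ta_{m,Q})\zeta$ vanishes on $B_{m,Q}$, and \eqref{tail} yields
\[
\|(Ta_{m,Q})\zeta\|_1\le\gamma_{j_m}\|a_{m,Q}\|_1 .
\]
By \eqref{L1sum}, the series $\sum_Q(Ta_{m,Q})\zeta$ converges absolutely in $L_1$. It also converges in $L_2$ to $(Tu_m)\zeta$, so the two sums agree. Each $j\ge0$ equals $j_m$ for $2n$ values of $m$. Therefore
\begin{equation}\label{high}
\|(Tu'')\zeta\|_1\le A\sum_{m\ge l}\gamma_{j_m}\le2nA .
\end{equation}
Finally, \eqref{subadd} and \eqref{supp} give
\[
\Tr(|Tu|>\lambda)\le\Tr(|Tu'|>\lambda/2)+\Tr(1-\zeta)+\frac2\lambda\|(Tu'')\zeta\|_1 .
\]
The right side is $\lesssim A/\lambda$ by \eqref{low}, \eqref{zeta} and \eqref{high}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Every $f\in\cf$ is a combination, with coefficients $\pm1$ and $\pm i$, of four positive elements of $\cf$ with $L_1$ norm at most $\|f\|_1$. By \eqref{subadd} we may assume $f\ge0$. With the notation of Theorem \ref{atomic}, put
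\[
f_c:=\sum_mu_m,\qquad f_r:=\sum_mv_m .
\]
Let $a$ be as in \eqref{tail}. For almost every $x$ with $d(x,z)\ge2A_dr$,
\[
Ta(x)=\int_\bx[K(x,y)-K(x,z)]a(y)\,d\mu(y).
\]
Taking norms in $L_1(\cm)$ and integrating, we obtain \eqref{tail} with $\theta=2A_d$ and $\gamma_j=\gamma_j(K)$. Proposition \ref{weak} gives the estimate for $Tf_c$. Applying it to the left operator $g\mapsto R(g^*)^*$ and to $f_r^*=\sum_mv_m^*$ gives the estimate for $Rf_r$.
\end{proof}

\begin{remark}\label{allL1}
An arbitrary $f\in L_1(\cn)$ can be written as $\sum_{i\ge0}f^{(i)}$, with $f^{(i)}\in\cf$ and $\|f^{(i)}\|_1\lesssim4^{-i}\|f\|_1$. By \eqref{subadd},
\[
\Big\|\sum_ig_i\Big\|_{1,\infty}\le\sum_i2^{i+1}\|g_i\|_{1,\infty}.
\]
The identity map is a left operator with kernel zero. Hence both series
\[
f_c:=\sum_if^{(i)}_c,\qquad Tf_c:=\sum_iTf^{(i)}_c
\]
converge in $L_{1,\infty}(\cn)$ whenever $\sum_j\gamma_j(K)<\infty$. The same holds for the row parts. With these definitions, $f=f_c+f_r$ and the estimates of Theorem \ref{A} remain valid.
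\end{remark}

\section{Necessity of the log-Dini condition}\label{s5}

This section proves Theorem \ref{B}. The implication (i)$\Rightarrow$(ii) follows from Theorem \ref{A} and \eqref{gammaomega}. From now on we assume (ii).

We shall use a tensor product of $s$ random rank-one projections. Each factor forces a fixed contribution to an average of $f_c$ against a bounded function. These contributions add up, although the $L_1$ norm of $f$ does not grow with $s$.

\subsection{The test function}
Let $\nu,s\ge1$ be integers, to be chosen later, and put
\[
N:=3\nu,\qquad D:=N^s,\qquad\Omega:=[0,2^{Ns}).
\]
Identify $M_D=M_N^{\otimes s}$ with a corner $eB(\ell_2)e$. In this section we restrict functions to $\Omega$ and divide the trace $\Tr$ by $|\Omega|$. This divides $\|\cdot\|_1$ and $\|\cdot\|_{1,\infty}$ by the same factor. We write $1$ for the unit of $M_D$, so that $\Tr1=D$.

Let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis of $\mathbb C^N$. Split $\{1,\dots,N\}$ into consecutive intervals $I_1,I_2,I_3$ of length $\nu$. For $1\le m\le s$ and $i=1,2,3$, define the vector-valued functions
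\[
\eta_{m,i}:=\nu^{-1/2}\sum_{j\in I_i}r_{(m-1)N+j}\,\mathbf e_j,\qquad\xi_m:=\frac{\eta_{m,1}+\eta_{m,2}+\eta_{m,3}}{\sqrt3}.
\]
At every point, $\eta_{m,1},\eta_{m,2},\eta_{m,3}$ are orthonormal. Put
\[
P_m:=\xi_m\xi_m^*,\qquad\Pi_m:=P_1\otimes\dots\otimes P_m,\qquad f:=\chi_\Omega\Pi_s ,
\]
where $\Pi_0$ is the empty product. Then $\|f\|_1=1$. On each unit interval the $P_m$ are independent, with mean $N^{-1}1$.

Let $f=f_c+f_r$ be the decomposition given by (ii), and set
\[
g:=ef_ce,\qquad h:=ef_r^*e .
\]
Then $g+h^*=f$. Write $d_0:=\E_0$ and $d_k:=\Delta_k$ for $1\le k\le Ns$. Apply (ii) to the operator \eqref{U}, with $L=Ns$ and $v_k^*v_k=e$, and to the corresponding right operator. Multiplying the result by $e$, we obtain
\begin{equation}\label{square}
\Big\|\Big(\sum_{k=0}^{Ns}|d_kw|^2\Big)^{1/2}\Big\|_{1,\infty}\le A\qquad\text{for }w\in\{g,h\}.
\end{equation}
Here $A\ge1$ depends only on $A_0$.

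Let $Z_m\in M_D$ be the projection that acts on the $m$-th tensor factor as the coordinate projection onto $I_2$, and on the other factors as the identity. Thus $\tr Z_m=D/3$. The main step is the following.

\begin{proposition}\label{key}
There are an integer $\nu$ and a constant $C_A$, depending only on $A$, with the following property. For all $1\le S\le s$ there is a function $\kappa_S:\Omega\to M_D$, constant on dyadic intervals of length $2^{-NS}$, such that $\|\kappa_S\|_\infty\le2$ and
\[
\Big\|\E_0(\kappa_Sg)-\frac1D\sum_{m=1}^SZ_m\Big\|_1\le\frac S{200}+C_A .
\]
\end{proposition}

\subsection{Two lemmas}
Call a sequence $(q_k)_{k\ge0}$ \emph{predictable} if $q_0\in\cn_0$ and $q_k\in\cn_{k-1}$ for $k\ge1$. For $k\ge1$, the function $d_kw$ is $r_k$ times an element of $\cn_{k-1}$. Hence $(|d_kw|^2)_{k\ge0}$ is predictable.

\begin{lemma}\label{stop}
Let $w\in\{g,h\}$ and $t>0$. There is a decreasing predictable sequence of projections $(q_k)_{0\le k\le Ns}$, with values in $M_D$, such that
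\[
\Tr(1-q_k)\le\frac{5A}t,\qquad\sum_k\|(d_kw)q_k\|_2^2\le5At .
\]
\end{lemma}

\begin{proof}
Put $Y_k:=t^{-2}\sum_{i\le k}|d_iw|^2$ and $Y:=Y_{Ns}$, with $Y_{-1}=0$. Starting from $q_{-1}=1$, define
\[
p_k:=\chi_{(1,\infty)}(q_{k-1}Y_kq_{k-1}),\qquad q_k:=q_{k-1}-p_k .
\]
This sequence is predictable. Write $q:=q_{Ns}$.

We argue pointwise on $\Omega$. We have
\[
q_{k-1}Yq_{k-1}=p_kY_kp_k+W,\qquad W:=q_kY_kq_k+q_{k-1}(Y-Y_k)q_{k-1}\ge0,
\]
where $q_kWq_k=q_kYq_k$ and $p_kY_kp_k\ge p_k$. On the range of $q_{k-1}$, it follows that
\[
1+q_{k-1}Yq_{k-1}\ge2p_k+(q_k+W).
\]
The Schur complement of the $q_k$-block in the right side is at least $2p_k$. Hence
\[
\det(1+q_{k-1}Yq_{k-1})\ge2^{\tr p_k}\det(1+q_kYq_k).
\]
Iterate this inequality, and use $qYq\le1$ together with $x\le\log_2(1+x)$ on $[0,1]$. We get
\begin{equation}\label{det}
\tr(1-q)+\tr(qYq)\le\tr\log_2(1+Y).
\end{equation}
Summation by parts and the bound $p_kY_{k-1}p_k\le p_k$ give
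\[
\sum_k\tr\big(q_k(Y_k-Y_{k-1})\big)=\tr(qY)+\sum_k\tr(p_kY_{k-1})\le\tr(qYq)+\tr(1-q).
\]
Finally, by \eqref{square},
\[
\Tr\log_2(1+Y)\le\frac1{\log2}\int_0^\infty\frac A\lambda\,\frac{2\lambda}{t^2+\lambda^2}\,d\lambda=\frac{\pi A}{t\log2}\le\frac{5A}t .
\]
Integrating \eqref{det} over $\Omega$ proves both assertions.
\end{proof}

Fix $1\le S\le s$ and define
\[
\alpha_m:=\eta_{m,2}\eta_{m,1}^*+\eta_{m,3}(\eta_{m,2}-\eta_{m,1})^*,
\]
\[
\beta:=\sum_{m=1}^S\Pi_{m-1}\otimes\alpha_m\otimes1,\qquad\kappa:=\beta^*-\beta .
\]
Both $\beta$ and $\kappa$ belong to $\cn_{NS}$.

\begin{lemma}\label{test}
The following hold.
\begin{enumerate}
\item[(i)] $\|\beta\|_\infty\le2S$ and $\|\kappa\|_\infty\le2$.
\item[(ii)] $\E_0\beta=0$, and $\E_{k-1}\sum_{i\ge k}(d_i\beta)(d_i\beta)^*\le5/\nu$ for all $k\ge1$.
\item[(iii)] $\E_0(\beta^*f)=D^{-1}\sum_{m=1}^SZ_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
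(i) The Hilbert--Schmidt norm of $\alpha_m$ is $\sqrt3$, which gives the bound for $\beta$. In the basis $\eta_{m,1},\eta_{m,2},\eta_{m,3}$, the operator $\alpha_m^*-\alpha_m$ is a real antisymmetric matrix with off-diagonal entries $\pm1$. Its norm is therefore $\sqrt3$. Direct computation gives
\begin{equation}\label{alphaxi}
\alpha_m\xi_m=\alpha_m^*\xi_m=\eta_{m,2}/\sqrt3 .
\end{equation}
So $\alpha_m^*-\alpha_m$ is supported on both sides by $1-P_m$. The $m$-th term of $\kappa$ is then supported on both sides by $\Pi_{m-1}\otimes(1-P_m)\otimes1$. These projections are mutually orthogonal, and $\|\kappa\|_\infty\le\sqrt3$.

(ii) Each $\alpha_m$ has mean zero, so $\E_0\beta=0$. Let $i=(m-1)N+j$, with $m\le S$ and $1\le j\le N$. Then
\[
d_i\beta=\Pi_{m-1}\otimes\nu^{-1/2}r_i\,\mathbf e_j\phi^*\otimes1,
\]
where $\phi$ equals $0$, $\eta_{m,1}$ or $\eta_{m,2}-\eta_{m,1}$ according as $j$ lies in $I_1$, $I_2$ or $I_3$. Since $|\phi|^2\le2$, the sum of $(d_i\beta)(d_i\beta)^*$ over $j$ is at most $\frac2\nu\Pi_{m-1}\otimes1$.

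Suppose that $(m_0-1)N<k\le m_0N$. For $m>m_0$, independence gives
\[
\|\E_{k-1}(\Pi_{m-1}\otimes1)\|_\infty\le N^{-(m-1-m_0)}.
\]
The required sum is thus at most $\frac2\nu\big(1+\sum_{i\ge0}3^{-i}\big)=\frac5\nu$.

(iii) By \eqref{alphaxi}, $\alpha_m^*P_m=\frac13\eta_{m,2}(\eta_{m,1}+\eta_{m,2}+\eta_{m,3})^*$. Its mean is $N^{-1}$ times the coordinate projection onto $I_2$. In the $m$-th term of $\beta^*f$, every other tensor factor is some $P_i$, with mean $N^{-1}1$. The assertion follows by independence.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Put $\sigma:=NS$ and $t_j:=2^j/D$. Let $\Lambda\ge1$, and let $J$ be the least integer with $2^J\ge\Lambda N^S$. For $w\in\{g,h\}$ and $0\le j\le J$, let $q_k^{w,j}$ be the projections of Lemma \ref{stop} with $t=t_j$. Set
\[
\rho_k:=q_k^{g,J}\wedge q_k^{h,J},\qquad w^\flat:=\sum_{k=0}^\sigma\rho_k(d_kw)\rho_k\quad\text{for }w\in\{f,g,h\}.
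\]
The sequence $(\rho_k)$ is predictable, so the summands are the martingale differences of $w^\flat$. Also,
\[
g^\flat+(h^\flat)^*=f^\flat,\qquad\Tr(1-\rho_\sigma)\le10A/t_J .
\]

\smallskip\noindent\textbf{Step 1: the discarded parts have small support.}
We have
\[
\E_\sigma w-w^\flat=\sum_{k=0}^\sigma(1-\rho_k)d_kw+\sum_{k=0}^\sigma\rho_k(d_kw)(1-\rho_k).
\]
At each point, both sums have rank at most that of $1-\rho_\sigma$. Hence the left support projection of $\E_\sigma w-w^\flat$ has trace at most $20A/t_J$.

Now $\E_\sigma f=\Pi_S\otimes N^{S-s}1$, so $\|\E_\sigma f\|_2^2=N^S/D$. By orthogonality, $\|\E_\sigma f-f^\flat\|_2\le\|\E_\sigma f\|_2$. Thus \eqref{supp} gives
\begin{equation}\label{step1}
\|\E_\sigma f-f^\flat\|_1\le(20A/\Lambda)^{1/2}.
\end{equation}

\smallskip\noindent\textbf{Step 2: $g^\flat$ and $h^\flat$ pair weakly with $\beta$.}
We claim that for $w\in\{g,h\}$ and all contractions $y,y'\in\cn_0$ with values in $M_D$,
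\begin{equation}\label{step2}
|\Tr(y\beta y'w^\flat)|\le23A\nu^{-1/2}(J+1).
\end{equation}
The argument is the usual pairing of atoms with BMO, carried out at each height. Put
\[
\rho_k^j:=\rho_k\wedge\bigwedge_{i=j}^Jq_k^{w,i}\quad(0\le j\le J),\qquad\rho_k^{-1}:=0 .
\]
These projections are predictable, decrease in $k$ and increase in $j$, and $\rho_k^J=\rho_k$. Lemma \ref{stop} and the identity $\Tr1=1/t_0$ give
\[
\Tr(1-\rho_\sigma^{j-1})\le20A/t_j\qquad(0\le j\le J).
\]
Let $x_k^j:=\rho_k(d_kw)(\rho_k^j-\rho_k^{j-1})$. Then
\[
d_kw^\flat=\sum_{j=0}^Jx_k^j,\qquad x_k^j=x_k^j(1-\rho_k^{j-1}),\qquad\sum_k\|x_k^j\|_2^2\le5At_j .
\]
Since $\E_0\beta=0$, orthogonality of martingale differences and the Cauchy--Schwarz inequality yield
\begin{align*}
|\Tr(y\beta y'w^\flat)|&=\Big|\sum_{j=0}^J\sum_{k=1}^\sigma\Tr\big((1-\rho_k^{j-1})y(d_k\beta)y'x_k^j\big)\Big|\\
&\le\sum_{j=0}^J\Big(\sum_{k=1}^\sigma\|(1-\rho_k^{j-1})y\,d_k\beta\|_2^2\Big)^{1/2}(5At_j)^{1/2}.
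\end{align*}
Fix $j$. Put $\pi_1:=1-\rho_1^{j-1}$ and $\pi_i:=\rho_{i-1}^{j-1}-\rho_i^{j-1}$ for $i\ge2$, so that $\pi_i\in\cn_{i-1}$. By Lemma \ref{test}(ii), the inner sum equals
\[
\sum_{i=1}^\sigma\Tr\Big(\pi_i\,y\,\E_{i-1}\Big[\sum_{k\ge i}(d_k\beta)(d_k\beta)^*\Big]y^*\Big)\le\frac5\nu\cdot\frac{20A}{t_j}.
\]
Each $j$ therefore contributes at most $\sqrt{500}\,A\nu^{-1/2}$, which proves \eqref{step2}.

Take the supremum over $y$ when $w=g$, and over $y'$ when $w=h$. Since $\E_0(\beta^*(h^\flat)^*)$ is the adjoint of $\E_0(h^\flat\beta)$, we obtain
\begin{equation}\label{step2b}
\|\E_0(\beta g^\flat)\|_1+\|\E_0(\beta^*(h^\flat)^*)\|_1\le46A\nu^{-1/2}(J+1).
\end{equation}

\smallskip\noindent\textbf{Step 3: the choice of $\kappa_S$.}
Let $\ell\in\cn_\sigma$ be the left support projection of $\E_\sigma g-g^\flat$, and define
\[
\kappa_S:=\kappa(1-\ell).
\]
Then $\kappa_S\in\cn_\sigma$, $\|\kappa_S\|_\infty\le2$ and $\kappa_S\E_\sigma g=\kappa_Sg^\flat$. Using $\kappa=\beta^*-\beta$ and $g^\flat=f^\flat-(h^\flat)^*$, we find
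\[
\E_0(\kappa_Sg)=\E_0(\beta^*f^\flat)-\E_0(\beta^*(h^\flat)^*)-\E_0(\beta g^\flat)-\E_0(\kappa\ell g^\flat).
\]
By Step 1 and Lemma \ref{stop},
\[
\|\kappa\ell g^\flat\|_1\le2(\Tr\ell)^{1/2}\|g^\flat\|_2\le2(20A/t_J)^{1/2}(5At_J)^{1/2}=20A .
\]
By Lemma \ref{test} and \eqref{step1},
\[
\Big\|\E_0(\beta^*f^\flat)-\frac1D\sum_{m\le S}Z_m\Big\|_1=\|\E_0(\beta^*(f^\flat-\E_\sigma f))\|_1\le2S(20A/\Lambda)^{1/2}.
\]
Finally, $J+1\le2+\log_2\Lambda+S\log_2(3\nu)$. Choose $\Lambda$ and $\nu$, depending only on $A$, so that
\[
2(20A/\Lambda)^{1/2}\le\frac1{400},\qquad46A\nu^{-1/2}\log_2(3\nu)\le\frac1{400}.
\]
Together with \eqref{step2b}, these estimates prove the proposition, with $C_A=20A+46A(2+\log_2\Lambda)$. \qed

\subsection{Proof of (ii)$\Rightarrow$(i) in Theorem \ref{B}}
Suppose that \eqref{logdini} fails. Fix $\nu$ as in Proposition \ref{key}, and put $\omega_S:=\omega(4^{-NS})$. Since $\omega$ is nondecreasing, $\sum_SS\omega_S=\infty$. Define nonnegative weights by
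\[
c_S:=\omega_S-\omega_{S+1}\quad(1\le S<s),\qquad c_s:=\omega_s ,
\]
and put
\[
a:=N\sum_{S=1}^sSc_S=N\sum_{S=1}^s\omega_S,\qquad b:=N\sum_{S=1}^sS^2c_S=N\sum_{S=1}^s(2S-1)\omega_S .
\]
Then $b\to\infty$ as $s\to\infty$. For every $S_0$ we have $a\le NS_0\omega(1)+b/S_0$. Hence
\begin{equation}\label{ratio}
(1+a)/b\to0\qquad\text{as }s\to\infty .
\end{equation}

Extend each $\kappa_S$ by zero off $\Omega$, and consider the left operator
\[
T\psi:=\sum_{S=1}^sc_S\sum_{k=0}^{NS-1}\E_{-k}(\kappa_S\psi).
\]
Its norm on $L_2(\cn)$ is at most $2a$. Its kernel is
\[
K(x,y)=\sum_{S=1}^sc_S\,\varphi_S(d(x,y))\,\kappa_S(y),\qquad\varphi_S(r):=\sum_{k=0}^{NS-1}2^{-k}\chi_{\{r\le2^k\}}\le\frac2r .
\]
Thus $\|K(x,y)\|\le4\omega(1)/d(x,y)$.

Let $0<t:=d(y,y')/d(x,y)\le1/2$. By \eqref{ultra}, $K(y,x)=K(y',x)$. The $S$-th term of $K(x,y)-K(x,y')$ vanishes unless $d(x,y)<2^{NS}$ and $d(y,y')>2^{-NS}$. These two conditions imply $4^{-NS}<t$. Therefore
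\[
\|K(x,y)-K(x,y')\|\le\frac8{d(x,y)}\sum_{S:\,4^{-NS}<t}c_S\le\frac{8\,\omega(t)}{d(x,y)} .
\]
It follows that $\|T\|_\omega\le C_\omega(1+a)$, with $C_\omega$ independent of $s$.

We now bound $Tf_c$ from below. Consider the constant matrix
\[
Y:=\frac1D\sum_{S=1}^sNSc_S\sum_{m=1}^SZ_m .
\]
It satisfies $0\le Y\le b/D$ and $\tr Y=b/3$. So at least $D/5$ of its eigenvalues exceed $b/(6D)$.

For $0\le k<Ns$, the operator $\E_{-k}=\E_{-k}\E_0$ fixes constants on $\Omega$ and is a contraction on $L_1$. Also $\kappa_Sf_ce=\kappa_Sg$. Proposition \ref{key} and \eqref{ratio} give, for large $s$,
\[
\|(Tf_c)e-Y\|_1\le\frac b{200}+C_Aa\le\frac b{100}.
\]
By \eqref{subadd} and Chebyshev's inequality,
\[
\Tr\Big(|(Tf_c)e|>\frac b{12D}\Big)\ge\frac D5-\frac{12D}{100}=\frac{2D}{25}.
\]
Hence $\|Tf_c\|_{1,\infty}\ge b/150$. On the other hand, (ii) gives $\|Tf_c\|_{1,\infty}\le A_0C_\omega(1+a)$. This contradicts \eqref{ratio} for large $s$, and completes the proof of Theorem \ref{B}. \qed

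\section{Application}\label{s6}

Assume that $\bx$ carries a Calder\'on reproducing formula $\{\mathbf D_t\}_{t>0}$ of order $(\epsilon_1,\epsilon_2)$ in the sense of \cite[Section 2]{FHW}. The column Lusin area function is
\[
\mathcal S^c(g)(x):=\Big(\int_0^\infty\!\!\int_{B(x,t)}|\mathbf D_tg(z)|^2\,\frac{d\mu(z)\,dt}{\mu(B(x,t))\,t}\Big)^{1/2}.
\]
The row area function $\mathcal S^r(g)$ is defined with $(\mathbf D_tg)^*$ in place of $\mathbf D_tg$. A main theorem of \cite{FHW} characterizes $L_p(\cn)$, $1<p<\infty$, by these two functions. The following is its endpoint at $p=1$. The Euclidean case is in \cite{MP}.

\begin{corollary}
The decomposition of Theorem \ref{A} also satisfies
\[
\|\mathcal S^c(f_c)\|_{1,\infty}+\|\mathcal S^r(f_r)\|_{1,\infty}\lesssim\|f\|_1 .
\]
\end{corollary}

\begin{proof}
Let $H=L_2(\bx\times(0,\infty),d\mu\,dt)$. Let $\Phi g(x)$ be the column
\[
(z,t)\mapsto\chi_{B(x,t)}(z)\,[\mu(B(x,t))\,t]^{-1/2}\,\mathbf D_tg(z).
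\]
Then $|\Phi g|=\mathcal S^c(g)$ and $\Phi(gm)=\Phi(g)m$ for $m\in\cm$. The reproducing formula shows that $\Phi$ is bounded on $L_2$.

Let $k(x,y)$ be the kernel of $\Phi$, obtained by replacing $\mathbf D_tg(z)$ with $\mathbf D_t(z,y)$. The proof of \cite[Lemma 4.2]{FHW} gives a constant $\theta$ such that
\[
\|k(x,y)-k(x,y')\|_H\lesssim\frac1{V(x,y')}\Big(\frac r{d(x,y')}\Big)^{\epsilon_1}
\]
whenever $d(y,y')<r$ and $d(x,y')\ge\theta r$. Hence \eqref{tail} holds with $\gamma_j\lesssim2^{-j\epsilon_1}$, and Proposition \ref{weak} gives the column estimate. The row estimate follows by applying the same argument to $f_r^*$ and the complex conjugate kernels.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCP} L. Cadilhac, J. M. Conde-Alonso and J. Parcet, \emph{Spectral multipliers in group algebras and noncommutative Calder\'on--Zygmund theory}, J. Math. Pures Appl. 163 (2022); arXiv:2105.05036.

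\bibitem{CR} A. I. Cano-M\'armol and \'E. Ricard, \emph{Calder\'on--Zygmund theory with noncommuting kernels via $H_1^c$}, arXiv:2309.01266.

\bibitem{Ch} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. 60/61 (1990), 601--628.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}, Lecture Notes in Math. 242, Springer, 1971.

\bibitem{Cu} I. Cuculescu, \emph{Martingales on von Neumann algebras}, J. Multivariate Anal. 1 (1971), 17--27.

\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. 123 (1986), 269--300.

\bibitem{FHW} Z. Fan, G. Hong and W. Wang, \emph{Operator-valued Hardy spaces and BMO spaces on spaces of homogeneous type}, arXiv preprint, November 2023.

\bibitem{FS} R. Fefferman and F. Soria, \emph{The space weak $H^1$}, Studia Math. 85 (1987), 1--16.

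\bibitem{HLX} G. Hong, X. Lai and B. Xu, \emph{Maximal singular integral operators acting on noncommutative $L_p$-spaces}, Math. Ann. 386 (2023); arXiv:2009.03827.

\bibitem{HLMP} G. Hong, L. D. L\'opez-S\'anchez, J. M. Martell and J. Parcet, \emph{Calder\'on--Zygmund operators associated to matrix-valued kernels}, Int. Math. Res. Not. (2014); arXiv:1201.4351.

\bibitem{HWWX} G. Hong, L. Wang, X. Wang and B. Xu, \emph{Noncommutative maximal weak type $(1,1)$ estimates for convolution operators under $L_1$-H\"ormander conditions}, arXiv:2610.25761.

\bibitem{HK} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. 126 (2012), 1--33.

\bibitem{Mei} T. Mei, \emph{Operator valued Hardy spaces}, Mem. Amer. Math. Soc. 188 (2007), no. 881.

\bibitem{MP} T. Mei and J. Parcet, \emph{Pseudo-localization of singular integrals and noncommutative Littlewood--Paley inequalities}, Int. Math. Res. Not. (2009), 1433--1487.

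\bibitem{Pa} J. Parcet, \emph{Pseudo-localization of singular integrals and noncommutative Calder\'on--Zygmund theory}, J. Funct. Anal. 256 (2009), 509--593.

\bibitem{PR} J. Parcet and N. Randrianantoanina, \emph{Gundy's decomposition for non-commutative martingales and applications}, Proc. London Math. Soc. 93 (2006), 227--252.

\bibitem{Ra} N. Randrianantoanina, \emph{A weak type inequality for non-commutative martingales and applications}, Proc. London Math. Soc. 91 (2005), 509--542.

\bibitem{RWZ} N. Randrianantoanina, L. Wu and D. Zhou, \emph{Atomic decompositions and asymmetric Doob inequalities in noncommutative symmetric spaces}, J. Funct. Anal. 280 (2021), no. 1.

\end{thebibliography}

\end{document}
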